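\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Rectangles and Jordan curves of small dimension]{Inscribed rectangles and Jordan curves of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Jordan curve in the plane of upper Minkowski dimension less than $13/12$ inscribes rectangles of a dense set of aspect ratios, however much it spirals.
The proof combines Viterbo's spectral invariants with a microlocal bound on how often a Jordan curve that misses an interval of aspect ratios can pass between two holes in its complement.
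\end{abstract}

\maketitle

Call $\mu>0$ an {\em aspect ratio} of a Jordan curve $\gamma\subset\C$ if $\gamma$ contains four points $z$, $z+v$, $z+i\mu v$, $z+v+i\mu v$ with $v\neq0$.
The rectangular peg problem asks whether every $\mu$ is an aspect ratio of every Jordan curve, and the case $\mu=1$ is Toeplitz's square peg problem \cite{Mat}.
Write $N_r$ for the open $r$-neighborhood of $\gamma$.
We obtain a dense set of aspect ratios from a hypothesis on the size of these neighborhoods alone:

\begin{thm*}
If $\gamma$ is a Jordan curve and $\area(N_r)=O(r^{11/12})$ as $r\to0$, then the aspect ratios of $\gamma$ are dense in $(0,\infty)$.
\end{thm*}

\noindent
The hypothesis holds whenever $\gamma$ has upper Minkowski dimension less than $13/12$, and it puts no bound on spiraling.
For example, take disjoint disks of radii $2^{-k}$, $k\gg0$, centered on a smooth curve, and twist the curve $n_k$ times in an annulus of width $2^{-k}n_k^{-11}$ along the boundary of the $k$th disk.
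The hypothesis holds for any choice of the $n_k$.
If they grow quickly, then the curve has infinite $p$-variation for all $p$, and the integral of $x\,dy$ is unbounded on arbitrarily short subarcs.

The Theorem falls short of the square peg problem.
It gives rectangles arbitrarily close in shape to a square, but no prescribed aspect ratio, and it does not cover all Jordan curves.
The exponent comes from our estimates, and we do not expect it to be sharp.

\begin{proof}
Let $\Omega$ be the region enclosed by $\gamma$ and $A$ its area, and suppose that some interval contains no aspect ratio of $\gamma$.
The Proposition at the end of the paper then gives $\kappa>0$ and, for every small $x>0$, an integer $k$ and a function $w:\C\to\Z$ such that
\begin{itemize}
\item $w=k\cdot1_\Omega$ outside $N_{10x}$,
\item $w$ has total variation $O(x^{-9/20})$, and
\item $\kappa\le\int w\le A-\kappa$.
\end{itemize}
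(Up to a small error, $\int w$ is the action of a tiny rectangle close to $\gamma$.)
Tile the plane by squares of side $R=O(x^{11/24})$, so large that $N_{10x}$ covers at most a quarter of each.
Then $w$ takes one of the values $0,k$ on at least $3/8$ of each square.
By the Poincar\'e inequality, its $L^1$ distance from that value on the square is at most a constant times $R$ times its variation there.
Summing over the squares that meet $N_{10x}$ gives
\[
\Big|\int w-kA\Big|\le O(x^{11/24-9/20})+|k|\cdot\area(N_{3R})=o(1)\cdot(1+|k|).
\]
For small $x$, this contradicts the third property.
\end{proof}

Greene and Lobb proved that a smooth Jordan curve inscribes every rectangle, and indeed every cyclic quadrilateral \cite{GL1,GL2}.
To reach a rough curve by approximation, one must stop the rectangles from shrinking to a point.
After Tao's use of area integrals \cite{Tao}, Greene--Lobb \cite{GL3} and Asano--Ike \cite{AI1} did so by means of the action of a rectangle, a signed area that can be kept strictly between $0$ and $A$.
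Small rectangles cannot have such an action if a primitive of $x\,dy$ extends continuously along the curve.
Asano and Ike obtain every aspect ratio for these {\em Liouville regular} curves, which include curves of finite $p$-variation for $p<2$ and boundaries of H\"older domains \cite{AI1,AI2,LP}.
For an arbitrary Jordan curve, Greene and Lobb obtain a set of aspect ratios of positive measure, but not one that meets every interval \cite{GL4}.

The Theorem neither contains these results nor follows from them.
Its proof also starts from the action, but we allow spirals and use the missing interval twice to control them.
First, it limits how often $\gamma$ can cross a short segment essentially.
This step is a relative of Tamarkin's separation theorem \cite{Tam} and of Hugelmeyer's theorem that two disjoint periodic curves inscribe a square \cite{Hug}.
Second, it shows that spirals around holes much larger than the rectangle contribute nothing to the action.
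This step adapts the familiar device of sorting Floer generators by their winding numbers about punctures.

\medskip
\noindent
{\bf Conventions.}
Throughout, $I=[\lambda-\eta,\lambda+\eta]$, with $0<\eta<\lambda$, contains no aspect ratio of $\gamma$, and $C$ denotes constants that depend only on $\gamma$ and $I$.
We write $\omega$ for the area form and $H_c^*$ for compactly supported cohomology over $\mathbb F_2$.
By compactness:
\begin{equation}\label{eq:compact}
\parbox{0.85\textwidth}{For every $d>0$, some neighborhood of $\gamma$ contains no four points $z$, $z+v$, $z+i\mu v$, $z+v+i\mu v$ with $|v|\ge d$ and $\mu\in I$.}
\end{equation}

We use three standard facts about generating functions $S(m,\xi)$, quadratic at infinity in $\xi$, for Lagrangians in the cotangent bundle of a line or a torus.
Write $S\ominus S'$ for $S(m,\xi)-S'(m,\xi')$.
\begin{enumerate}
\item[(G1)]
The existence of a generating function is preserved by Hamiltonian isotopy, smoothly in parameters \cite{Sik}.
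The construction proceeds in short steps, each adding a fixed quadratic form in new variables and the generating function of that step.
So if $K_t$ generates the isotopy, its two ends have generating functions on a common domain that differ by at most $\int\max|K_t|\,dt$ plus an arbitrarily small error.
\item[(G2)]
The minimax value $u(m)$ of $S(m,\cdot)$ is a critical value and is continuous in $S$.
The {\em selector} $u$ is Lipschitz, $(m,du(m))$ lies on the Lagrangian for almost every $m$, and the selector of $S\ominus S'$ is $u-u'$ \cite{Cha,PPS,Vit}.
\item[(G3)]
On a torus, let $\ell(S)$ be the level $t$ at which the top class becomes nonzero in $H_c^*(\{S\le t\})$.
It is a critical value and is continuous in $S$.
It is at least $\max u$, with equality if there are no variables $\xi$.
For Lagrangians with chosen primitives, $\ell(L,L')=\ell(S\ominus S')$ is well defined, satisfies the triangle inequality, and is unchanged if one Hamiltonian isotopy is applied to both.
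If $L,L'$ are the graphs of the time-one maps of compactly supported Hamiltonians $H,K$ on $\C$, then $\ell(L,L')\le\max(H-K)$ \cite{Vit}.
\end{enumerate}

\medskip
\noindent
{\bf Families of small depth.}
Consider a smooth family of functions $\Phi_v(q,\xi)$ on $\R\times\R^k$, where $v\in\C$ and $|v|\le\rho$.
Call it {\em tame} if, for some nondegenerate quadratic form $Q$, the function $\Phi_v-q-Q(\xi)$ and its first derivatives are bounded, and $d\Phi_v$ is bounded away from zero outside a compact set.
Then $H_c^*(\{\Phi_v\le t\})$ is the cohomology of the sublevel set relative to a very low one, and it vanishes for large $|t|$.
The {\em depth} of $\Phi_v$ is the infimum of the $a\ge0$ such that $H_c^*(\{\Phi_v\le t+a\})\to H_c^*(\{\Phi_v\le t\})$ is zero for all $t$.

\begin{lem}\label{lem:depth}
Let $\Phi_v$ be tame.
Suppose that $\nabla_v\Phi_v(e)-\nabla_v\Phi_v(e')\neq\mu v$ whenever $e,e'$ are critical points of $\Phi_v$ and $\mu\in I$.
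If $|v|\le\rho\sqrt{\eta/(4\lambda)}$, then $\Phi_v$ has depth at most $\lambda|v|^2/2$.
\end{lem}

\begin{proof}
Let $D=\{|v|<\rho\}$, and let $\cF$ be the derived direct image with proper supports, on $D\times\R$, of the constant sheaf on $\{(v,e,t):\Phi_v(e)\le t\}$.
Its stalk at $(v,t)$ is $H_c^*(\{\Phi_v\le t\})$, so its support is bounded in $t$.
Tameness rules out contributions from infinity to its microsupport.
So, off the zero section, the microsupport contains only positive multiples of covectors $dt-d_v\Phi_v(e)$ with $e$ critical \cite[\S5.4]{KS}.

For a function $f$ on $D$, let $\cF[f]$ be the sheaf made in the same way from $\Phi+f$.
If $f\le f'$, then restriction gives a morphism $\tau:\cF[f]\to\cF[f']$.
For constant shifts this is Tamarkin's natural transformation.
Tamarkin's internal Hom $\cH$ of $\cF$ with itself satisfies
\[
\Hom(\cF,\cF[f])=H^0R\Gamma_{\{t+f\ge0\}}(D\times\R;\cH).
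\]
Off the zero section, its microsupport contains only positive multiples of covectors $dt+d_v\Phi_v(e)-d_v\Phi_v(e')$ with $e,e'$ critical \cite{Tam,GS}.

Choose a compactly supported radial function $\varphi\ge0$ on $D$ with $|\nabla\varphi|\le\eta|v|$ and with $\varphi=\eta\rho^2/4$ for $|v|\le\rho/2$.
Set $f_s=\lambda|v|^2/2-s\varphi$ for $0\le s\le1$.
The gradient of $f_s$ is $\mu v$ with $\mu\in I$, so $dt+df_s$ never lies in the microsupport of $\cH$.
The open sets $\{t+f_s<0\}$ differ from one another within a compact set.
By the non-characteristic deformation lemma \cite[Proposition 2.7.2]{KS}, the map
\[
\Hom(\cF,\cF[f_1])\to\Hom(\cF,\cF[f_0])
\]
is an isomorphism.
In particular, $\tau:\cF\to\cF[f_0]$ factors through a morphism $\nu:\cF\to\cF[f_1]$.

Now restrict to $\{v\}\times\R$, for $v$ as in the statement.
Put $a=f_0(v)$ and $b=-f_1(v)>0$, and write $\tau_c$ for the transformation that shifts by $c$.
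Suppressing shifts, we have $\tau_a=\tau_{a+b}\nu=\nu\tau_{a+b}$.
Hence $\tau_a=\nu^n\tau_{a+nb}$ for all $n$.
The right side vanishes for large $n$, because the support is bounded.
So $\tau_a=0$.
\end{proof}

\medskip
\noindent
{\bf Crossing numbers.}
The next lemma does not use the hypothesis on $N_r$.

\begin{lem}\label{lem:cross}
Let $V\subset\C$ be a set that meets $\Omega$ and whose points are at distance at least $r$ from $\gamma$ and from one another.
Let $e$ be a line segment that meets $V$ exactly in its endpoints.
Then the geometric intersection number of $\gamma$ and $e$ in $\C-V$ is at most $C|e|/r$.
\end{lem}

\begin{proof}
Let $\pi:X\to\C-V$ be the universal cover, with the flat metric.
The lifts of $\gamma$ are disjoint properly embedded lines, and the intersection number counts those that separate the ends of a lift of $e$.
Put $s=r/10$.
Take the rectangle of width $s$ centered along $e$.
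For each point of $V$ that it contains, delete the part within distance $r/4$ of that point, measured along $e$.
The deleted parts miss $\gamma$.
At most $C|e|/r$ rectangles remain.
Each misses $V$ and has its two ends within $r/3$ of two points of $V$.
So it suffices to take a lift $\Sigma$ of one of them, of length $L$, and to show that $M\le1+CL/r$ whenever lifts $\alpha_1,\dots,\alpha_M$, in this order, separate the ends of $\Sigma$.

A simple closed curve is not a proper power in the free group $\pi_1(\C-V)$, so the stabilizers of distinct lifts intersect trivially.
Only finitely many lifts meet a compact set.
It follows that the points of $\alpha_i$ within $r/2$ of $\alpha_{i+1}$ form a compact set.
Thus consecutive $\alpha_i$ are at distance at least $2d$, for some $d>0$.
Replace $\gamma$ by a uniformly close smooth Jordan curve.
By \eqref{eq:compact}, we may assume that consecutive $\alpha_i$ are at distance at least $d$, and that the curve has no rectangle with $|v|\ge d$ and $\mu\in I$.

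Choose compact arcs $\beta_i\subset\alpha_i$ containing every point of $\alpha_i$ within $r/4$ of $\Sigma$ or of $\alpha_{i+1}$.
Let $\chi:X\to[0,1]$ have compact support within $r/4$ of the lifts and equal $1$ within $s$ of each $\beta_i$.
For $|v|\le s$, let $\alpha_i^v$ be the image of $\alpha_i$ under the time-one flow of the vector field $\chi v$.
It contains the translate $\beta_i+v$, and it meets $\Sigma$ and $\alpha_{i+1}$ only there.

Extend $\Sigma$ to a properly embedded strip, keeping the two extensions over the disks of radius $r/2$ about the two points of $V$.
There is an oriented diffeomorphism from $X$ to the plane $T^*\R=\{(q,y)\}$ that
\begin{itemize}
\item takes this strip to $[0,s]\times\R$ and $\Sigma$ isometrically to $[0,s]\times[0,L]$,
\item takes $\alpha_i$, outside a compact set, to the line $y=i$, and
\item preserves area on $\supp\chi$.
\end{itemize}
To arrange the last property, alter the pushed-forward area form away from $\Sigma\cup\supp\chi$ so that it is standard on the strip and near infinity and has no excess area on either side of the strip.
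Then apply Moser's theorem.

Each $\alpha_i^v$ is now Hamiltonian isotopic to a graph.
By (G1), it has a generating function $S_i^v$, smooth in $v$, and $\Phi_v=S_{i+1}^0\ominus S_i^v$ is a tame family.
The critical points of $\Phi_v$ are the points $b\in(\beta_i+v)\cap\alpha_{i+1}$, so there are none for $|v|<d$.
Along $\beta_i+v$, the derivative of $S_i^v$ in a direction $v'$ is $\pm\omega(v',\pi(b))$ plus a constant.
So the values of $\nabla_v\Phi_v$ at two critical points $b,b'$ differ by $\pm\sqrt{-1}\,(\pi(b)-\pi(b'))$.
If this were $\mu v$ with $\mu\in I$, then $\pi(b),\pi(b'),\pi(b)-v,\pi(b')-v$ would form a forbidden rectangle.
Hence Lemma \ref{lem:depth} applies, with $\rho=s$.

Let $v$ point up the strip, with $|v|=\min\{s\sqrt{\eta/(4\lambda)},\,s/\lambda\}$.
Let $u_i$ be the selector of $S_i^0$, and put $\Delta_i=u_i(s)-u_i(0)$.
By (G2), $0\le\Delta_i\le sL$.
Over $0\le q\le s$, translation by $v$ adds $|v|q$ and a constant to all critical values of $S_i^0(q,\cdot)$.
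It does the same to the selector, since the selector varies continuously and the critical values have measure zero.
So the selector $u$ of $\Phi_v$ satisfies
\[
u(0)-u(s)=\Delta_i+|v|s-\Delta_{i+1}.
\]

This quantity is at most the depth of $\Phi_v$.
Indeed, the generator of the homology of the fiber $q=s$ appears at level $u(s)$, and it also generates the homology of $\{q\ge0\}$, both relative to a very low sublevel set.
If it dies in $\{\Phi_v\le t\}$, then the Mayer--Vietoris sequence along $q=0$ puts the generator of that fiber in $\{\Phi_v\le t\}$, so $t\ge u(0)$.
Therefore $\Delta_{i+1}-\Delta_i\ge|v|s-\lambda|v|^2/2\ge|v|s/2$, and $M\le1+2L/|v|$.
\end{proof}

\medskip
\noindent
{\bf Taut approximations.}
For $r$ a small power of $2$, let $V_r$ be the set of points of $r\Z^2$ at distance at least $r$ from $\gamma$.
Note that $V_{2r}\subset V_r$.
The area {\em swept} by an isotopy of curves is the integral of its absolute normal speed over arc length and time.

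\begin{lem}\label{lem:taut}
There are smooth Jordan curves $\gamma_r\subset N_{4r}$, isotopic to $\gamma$ in $\C-V_r$, of length at most $Cr^{-1/12}$.
For $r'<r$, some isotopy from $\gamma_{r'}$ to $\gamma_r$ stays in $N_{Cr}$ and sweeps area at most $Cr^{3/8}$.
\end{lem}

\begin{proof}
The points of $V_r$ cut the horizontal and vertical lines of the lattice into {\em grid segments}.
Let $T_r$ be a Delaunay triangulation of $V_r$.
A circumdisk of radius at least $r$ lies in $N_{3r}$, since each of its points is within $2r$ of an interior lattice point, which is not in $V_r$.
So the edges of $T_r$ have length at most $Cr^{11/24}$, and a triangle that meets $N_{4r}$ lies in $N_{6r}$.

Consider the family consisting of the grid segments, the edges of $T_r$, and the pieces into which $V_r$ cuts the edges of $T_{2r}$.
Among smooth curves in general position that are isotopic to $\gamma$ in $\C-V_r$, let $\gamma_r$ have the fewest crossings with this family.
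It forms no bigon with a member $e$.
Otherwise, replace the curved side of an innermost such bigon by a segment parallel to $e$.
This removes two crossings with $e$ and adds none with any other member, because a member that enters through the straight side must leave through the curved one.
By the bigon criterion \cite[\S1.2]{FM} and Lemma \ref{lem:cross}, $\gamma_r$ crosses each member $e$ minimally, and at most $C|e|/r$ times.
Straightening the arcs of $\gamma_r$ in each lattice square adds no crossings, so we may assume that they are straight, apart from rounded corners.

A grid segment crossed by $\gamma_r$ meets $\gamma$.
It therefore has lattice points in its interior, and all of these lie in $N_r$.
So $\gamma_r\subset N_{4r}$, and these segments have total length at most $C\area(N_{2r})/r$.
Hence $\gamma_r$ has at most $C\area(N_{2r})/r^2$ crossings with the grid, which gives the bound on its length.

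Next we move $\gamma_r$ to $\gamma_{2r}$ in $\C-V_{2r}$.
Both curves cross each edge of $T_{2r}$ at most $n=Cr^{11/24-1}$ times, and the triangles that they meet lie in $N_{12r}$.
While some arc of the moving curve in a triangle has both ends on one edge, push an innermost such arc across that edge.
This sweeps at most the area of the triangle, up to an arbitrarily small error, and it happens at most $n$ times for each edge.
The result is a normal curve isotopic to $\gamma_{2r}$, so the two have the same pattern of arcs in each triangle.
Sliding the crossings into agreement sweeps arbitrarily little area.
Finally, in each triangle, either system of arcs can be pushed up against the sides, outermost arc first, with each arc sweeping at most the area of the triangle.
The total is at most $Cn\area(N_{12r})\le Cr^{3/8}$.
Sum over the scales between $r'$ and $r$.
\end{proof}

The region enclosed by $\gamma_r$ agrees with $\Omega$ outside $N_{Cr}$, so its area tends to $A$.

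\medskip
\noindent
{\bf The Dehn twist.}
Let $\Gamma$ be a smooth Jordan curve enclosing area $a$, and let $\varepsilon>0$ be small.
Identify the enclosed region symplectically with a round disk, and let $J(z)$ be the area inside the concentric circle through $z$.
Let $H=h(J)$, extended smoothly by zero, where $h'=-1$ on $[0,a-\varepsilon]$ and $h'$ increases strictly to $0$ on $[a-\varepsilon,a]$.
The time-one map $\psi$ of the Hamiltonian vector field $-i\nabla H$ is a Dehn twist.
It advances the points of the {\em collar} $\{a-\varepsilon<J<a\}$ counterclockwise by less than a full turn, and it fixes all other points.

For $z$ in the collar, let $w_z$ be the winding number function of the loop formed by the orbit from $z$ to $\psi(z)$ and the segment back.
For $z$ on the inner side of the collar, let $w_z$ be the indicator function of the enclosed region, and on the outer side let $w_z=0$.
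Put $m_z=(z+\psi(z))/2$.
The graph of $\psi$ is the Lagrangian
\[
L=\{(m_z,\ i(\psi(z)-z)):z\in\C\}\subset T^*\C.
\]
It agrees with the zero section outside a compact set, so we regard it as a Lagrangian over a fixed large flat torus.
Let $S$ be a generating function for $L$, normalized to have critical value $0$ far away.
Its value at the point corresponding to $z$ is the action $\int w_z\,\omega+O(\varepsilon)$.

Let $g(m,p)=(m+\lambda p,p)$ be the geodesic flow for time $\lambda$.
Then $gL$ is generated by $S(m+u,\xi)+|u|^2/2\lambda$, or equivalently by $S(m+u,\xi)-\langle p,u\rangle-\lambda|p|^2/2$.
So $\ell(L,gL)=\ell(F_0)$, where
\[
F_0(m;u,p,\xi,\xi')=S(m,\xi)-S(m+u,\xi')+\langle p,u\rangle+\lambda|p|^2/2.
\]

\begin{lem}\label{lem:value}
There is $\kappa>0$ such that $2\kappa\le\ell(L,gL)\le A-2\kappa$ for $\Gamma=\gamma_r$, whenever $r$ and $\varepsilon$ are small.
\end{lem}

\begin{proof}
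Fix a closed disk $D\subset\Omega$ with center $o$.
Without changing $\psi$, we may take $J=\pi|z-o|^2$ on $D$, so that $H$ has a fixed positive lower bound there.
Fix a $C^2$-small radial bump function $K$ supported in $D$, with $0\le K\le H$ and a positive maximum at $o$.
The graph $L_K$ of its time-one map is the graph of $df$, where $f\ge0$ and $f(o)=K(o)$.
By (G3), $\ell(L_K,L)\le0$.

Thus the selector of $L$ at $o$ is at least $f(o)$.
It is $0$ at a fixed point $m'$ far from $\gamma$.
Restricting to the slice $u=m'-o$ shows that the selector of $g^nL$ at $o$ is at most $|m'-o|^2/2n\lambda$, which is less than $f(o)/2$ for a fixed large $n$.
By (G3), $n\,\ell(L,gL)\ge\ell(L,g^nL)\ge f(o)/2$.

For the upper bound, note that $gL_K$ is the graph of the differential of $\min_u\big(f(m+u)+|u|^2/2\lambda\big)$, a nonnegative function that is positive near $o$.
Let $K_1$ be $\kappa_1$ times a fixed bump function that equals $1$ near $o$ and has small support.
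For small $\kappa_1$, we have $\ell(L_{K_1},gL_K)\le0$.
We also have $H\le a-\kappa_1+K_1$, since $H\le a-J$.
Hence
\[
\ell(L,gL)\le\ell(L,L_{K_1})+\ell(L_{K_1},gL_K)+\ell(gL_K,gL)\le a-\kappa_1,
\]
and $a\to A$ as $r\to0$.
\end{proof}

\medskip
\noindent
{\bf Inflating the holes.}
Fix a large disk containing $\gamma$ and a small $x>0$.
Let $z_1,\dots,z_n$ be a maximal $5x$-separated subset of the part of this disk outside $N_{10x}$.
Choose bump functions $\beta_j\le C/x^2$ of integral $1$, supported within $x$ of $z_j$.
Let $P\subset\R^n$ consist of the vectors whose coordinates sum to zero over the $z_j$ in $\Omega$, and also over the $z_j$ outside $\Omega$.
For $\rho$ a small constant times $x^2$, put
\[
B=\{(p,\sigma)\in\C\times P:|p|<3x,\ |\sigma|<\rho\},\qquad
\omega_\sigma=\Big(1+\sum\sigma_j\beta_j\Big)\omega.
\]
These are area forms.
Moser's theorem gives diffeomorphisms $M_\sigma$, supported in a fixed disk, with $M_\sigma^*\omega=\omega_\sigma$ and $M_0=\mathrm{id}$.

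Let $T_{p,\sigma}$ be the time-one map of the Hamiltonian $\langle p,z\rangle$ for the form $\omega_\sigma$.
It moves every point in the direction $-ip$, so it has no fixed point unless $p=0$.
On $N_x$ it is translation by $-ip$.
For a twist $\psi$ with collar in $N_x$, the map
\[
\Theta_{p,\sigma}=T_{p,0}\,M_\sigma\,T_{p,\sigma}^{-1}\,\psi\,M_\sigma^{-1}
\]
is compactly supported and preserves $\omega$, and $\Theta_{p,0}=\psi$.
Apply (G1) along the paths $\Theta_{p,s\sigma}$, $0\le s\le1$, to obtain normalized generating functions $S_{p,\sigma}$ for the graphs, with $S_{p,0}$ independent of $p$.
Define, over $B$,
\[
F=S_{p,\sigma}(m,\xi)-S_{p,\sigma}(m+u,\xi')+\langle p,u\rangle+\lambda|p|^2/2.
\]
It agrees with $F_0$ at $\sigma=0$.

The critical points of $S_{p,\sigma}-\langle p,m\rangle$ in $(m,\xi)$ correspond to the solutions of $\psi(z)=T_{p,\sigma}(z)$, that is, of $\psi(z)-z=-ip$.
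Computing the action along the three flows gives the critical value
\[
\int w_z\,\omega_\sigma-\langle p,m_z\rangle+O(\varepsilon).
\]
By the first variation formula for the action, the gradient in $\sigma$ is the projection to $P$ of $(w_z(z_j))_j$, and for $p\neq0$ the gradient in $p$ is $-m_z$.

Now let $b$ be a function of $|p|$ and $|\sigma|$ such that $\lambda p+\nabla_pb=\mu p$ with $\mu\in I$ at every point.
A critical point of $F+b$ determines $z,z'$ with $\psi(z)-z=\psi(z')-z'=-ip$.
Put $w=w_z-w_{z'}$ and $\mathbf n=(w(z_j))_j\in\Z^n$.
Since the torus is large, we obtain:
\begin{enumerate}
\item[(a)] if $p\ne0$, then $m_z-m_{z'}=\mu p$, so $z,\psi(z),z',\psi(z')$ form a rectangle with side $|p|$ and aspect ratio $\mu$;
\item[(b)] the projection of $\mathbf n$ to $P$ is $-\nabla_\sigma b$;
\item[(c)] the critical value is $\int w\,\omega+\langle\mathbf n,\sigma\rangle+b+O(|p|^2+\varepsilon)$.
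\end{enumerate}
Property (a) also holds for $F_0+b$ with no restriction on $|p|$.

\begin{lem}\label{lem:hofer}
Suppose that $\Gamma$ and $\Gamma'$ are joined by an isotopy in $N_x$ that sweeps area less than $e$.
For thin enough collars, the corresponding functions $F,F'$ can be chosen on a common domain with $|F-F'|\le2e$.
\end{lem}

\begin{proof}
Carry the collar along the isotopy, keeping its area fixed, to obtain twists $\psi_t$.
The path $\psi_t$ is generated by the Hamiltonian $K_t$ whose value at $\psi_t(z)$ is the integral of $\partial_tH_t$ over the orbit of $z$.
In the collar, this is the integral of the normal speed of a level curve over an arc of that curve.
Off the collar, $K_t$ is locally constant, and it vanishes near infinity.
So $\int\max|K_t|\,dt<e$ for thin collars.
The same $K_t$ generates the path for every $\omega_\sigma$, since $\omega_\sigma=\omega$ on the collars.
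Thus the path of maps $\Theta_{p,\sigma}$ is generated by Hamiltonians of the same size, and (G1) applies.
\end{proof}

\medskip
\noindent
{\bf A small rectangle of large action.}
For a function $G$ and a function $\varphi\ge0$ on its domain, put
\[
W_t(G,\varphi)=H_c^*(\{G-\varphi\le t<G\}).
\]
This is the relative group of the pair of closed sets $(\{G-\varphi\le t\},\{G\le t\})$, so inclusions of such pairs induce restriction maps.

\begin{lem}\label{lem:vanish}
Let $G=F+b$ with $b$ a smooth function on $B$, and let $\varphi\ge0$ be a smooth, compactly supported function on $B$.
If $t$ is a regular value of $G_s=G-s\varphi$ over $\supp\varphi$ for all $0\le s\le1$, then $W_t(G,\varphi)=0$.
\end{lem}

\begin{proof}
Over $\supp\varphi$, the gradient of $G_s$ tends to infinity with $(u,\xi,\xi')$.
So the vector field $\varphi\nabla G_s/|\nabla G_s|^2$ is bounded along $\{G_s=t\}$.
Its flow identifies $\{G-\varphi\le t<G\}$ with the product of $\{G_1=t,\ \varphi>0\}$ and a half-open interval, and such a product has vanishing $H_c^*$.
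\end{proof}

\begin{prop*}
For every small $x>0$, there are an integer $k$ and a function $w:\C\to\Z$ such that $w=k\cdot1_\Omega$ outside $N_{10x}$, the total variation of $w$ is at most $Cx^{-9/20}$, and $\kappa\le\int w\,\omega\le A-\kappa$.
\end{prop*}

\begin{proof}
Let $\delta$ be a small constant times $x^2$, and put $\theta(\sigma)=\delta|\sigma|^2/\rho^2$.
Choose a non-increasing function $\varphi$ of $|p|$ and $|\sigma|$ that equals $\delta$ for $|p|\le x$, $|\sigma|\le\rho/4$ and is supported in $|p|\le2x$, $|\sigma|\le\rho/2$.
If the constant in $\delta$ is small enough, then we can arrange that
\[
|\nabla_p\varphi|\le\eta|p|/2\qquad\text{and}\qquad|\nabla\theta|+|\nabla_\sigma\varphi|<1/2.
\]

Let $r$ be a power of $2$ within a factor of $2$ of $x^{27/5}$.
Choose $d\in(0,x)$ so small that the $z_j$ in $\Omega$ lie in one component of $\C-N_{2d}$, as do the $z_j$ outside $\Omega$.
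Choose $r'<r$ so small that $\gamma_{r'}$ lies in $N_d$ and in the neighborhood that \eqref{eq:compact} provides for $d$.
Let $F$ belong to the fine curve $\gamma_{r'}$ and $F'$ to the coarse curve $\gamma_r$, with thin collars and $\varepsilon\le x^2$.
By Lemmas \ref{lem:taut} and \ref{lem:hofer}, we may assume that
\[
|F-F'|\le e,\qquad e=Cr^{3/8}=O(x^{81/40})<\delta/4.
\]
For the fine curve, (a) shows that every critical point of a function $F+b$ as above has $|p|<d$.
The loops that define $w$ then lie in $N_{2d}$, so $\mathbf n$ is orthogonal to $P$, and (b) gives $\nabla_\sigma b=0$.

We first work with the fine curve at $\sigma=0$.
Put $\ell_0=\ell(F_0)$ and $\varphi_0=\varphi(\cdot,0)$.
All critical points of $F_0-s\varphi_0$ lie where $\varphi_0=\delta$, so its critical values are those of $F_0$ less $s\delta$.
By continuity and Sard's theorem, $\ell(F_0-\varphi_0)=\ell_0-\delta$.
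Choose $t_1,t_2\in(\ell_0-\delta,\ell_0)$ with $t_2-t_1\ge\delta/2$ such that each $t_i$ and $t_i+\delta$ is a regular value of $F_0$.
The top class vanishes on $\{F_0\le t_2\}$ and does not vanish on $\{F_0-\varphi_0\le t_1\}$.
Hence the map
\begin{equation}\label{eq:nonzero}
W_{t_2}(F_0,\varphi_0)\to W_{t_1}(F_0,\varphi_0)
\end{equation}
is nonzero.

Next we claim that restriction to $\sigma=0$ gives an isomorphism
\[
W_t(F+\theta,\varphi)\to W_t(F_0,\varphi_0)\qquad\text{for }t=t_1,t_2.
\]
Let $\chi$ be a compactly supported cutoff function on $B$ that depends only on $|p|$ and $|\sigma|$ and equals $1$ on $\supp\varphi$.
Choose a small $\zeta>0$, and consider the functions
\[
b=K\theta+s\zeta\chi\theta\quad\text{and}\quad b=K\theta+s\zeta\chi\theta-\varphi,\qquad K\ge1,\ \ 0\le s\le1.
\]
They all have $\mu\in I$ and $\nabla_\sigma b\neq0$ for $\sigma\ne0$.
So the critical points of $F+b$ have $\sigma=0$ and $|p|<d$, and $t$ is a regular value.
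By Lemma \ref{lem:vanish}, adding $\zeta\chi\theta$ does not change $H_c^*$ of the sublevel set of either $F+K\theta$ or $F+K\theta-\varphi$.
By the five lemma, and since $\chi=1$ on $\supp\varphi$, the restriction
\[
W_t(F+K\theta,\varphi)\to W_t(F+(K+\zeta)\theta,\varphi)
\]
is an isomorphism.
As $K\to\infty$, the closed sublevel sets decrease to their slices at $\sigma=0$.
The claim follows from the continuity of $H_c^*$ under decreasing intersections.

By \eqref{eq:nonzero} and the claim, $W_{t_2}(F+\theta,\varphi)\to W_{t_1}(F+\theta,\varphi)$ is nonzero.
Since $|F-F'|\le e$ and $2e<t_2-t_1$, this map factors through $W_t(F'+\theta,\varphi)$ with $t=t_1+e$.
By Lemma \ref{lem:vanish}, some function $F'+\theta-s\varphi$ has a critical point over $\supp\varphi$ with value $t$.

Let $w$ and $\mathbf n$ belong to this critical point for the coarse curve.
By (b), the projection of the integer vector $\mathbf n$ to $P$ has length less than $1/2$.
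So $w$ takes a single value $k$ at the $z_j$ in $\Omega$ and a single value at the others.
The second value is $0$, since some $z_j$ is far from $\gamma$.
The function $w$ is locally constant outside $N_{3x}$, and every point of the large disk outside $N_{10x}$ is within $5x$ of some $z_j$.
Hence $w=k\cdot1_\Omega$ outside $N_{10x}$.

The total variation of $w$ is at most the total length of the two curves that define it.
By Lemma \ref{lem:taut}, this is at most $Cr^{-1/12}\le Cx^{-9/20}$.
Finally, $\langle\mathbf n,\sigma\rangle=0$, so (c) gives $\int w\,\omega=\ell_0+O(x^2)$.
Lemma \ref{lem:value} now gives $\kappa\le\int w\,\omega\le A-\kappa$ for small $x$.
\end{proof}

\end{document}
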